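\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}

\title{The sharp constant for bounded eigenbases of Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

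\begin{abstract}
How large must the coordinates of an orthonormal eigenbasis of an $n$-vertex Cayley graph be in the worst case? We show that the answer is $(1+o(1))\sqrt{2\log n/n}$ for real eigenbases and $(1+o(1))\sqrt{\log n/n}$ for complex ones, whenever the product of the primes dividing $n$ is $n^{o(1)}$. The examples are Cayley graphs of nilpotent groups, and for such groups the condition on $n$ is necessary. The upper bounds hold for all vertex-transitive graphs.

We also show that the same constants are attained by Cayley expanders of bounded degree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The optimal bound}

The characters of a finite abelian group diagonalize all of its Cayley graphs, and they have constant modulus. This paper determines how far a nonabelian Cayley graph can be from having such a flat eigenbasis.

From now on we use the averaging measure, in place of the counting measure used in the abstract. Thus $\norm{x}_2=(\EE_{v\in V}|x(v)|^2)^{1/2}$ and $\norm{x}_\infty=\max_{v\in V}|x(v)|$ for a function $x$ on a finite set $V$. An orthonormal basis is \emph{$C$-bounded} if $\norm{x}_\infty\le C$ for each of its members. Graphs are simple and undirected, eigenfunctions are those of the adjacency matrix, and logarithms are natural.

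Let $C_\RR(n)$ be the least $C$ such that all Cayley graphs with $n$ vertices have a $C$-bounded real orthonormal eigenbasis. Define $C_\CC(n)$ in the same way with complex eigenbases. Sah, Sawhney, and Zhao~\cite{SSZ} asked the following.

\begin{question}\label{qn:main}
How large are $C_\RR(n)$ and $C_\CC(n)$?
\end{question}

They proved that both are $O(\sqrt{\log n})$, and that both are at least $c\sqrt{\log n}/\log\log n$ for infinitely many $n$. Their lower bound comes from an eigenspace in which every function has a large coordinate. It uses the orbit of the signed permutation group that is extremal in Green's theorem on the width of transitive sets~\cite{Gre}. Burq and Letrouit~\cite{BL} later gave a short proof of the upper bound. The related question of quantum ergodicity is studied in~\cite{MTZ,NSSZ}.

We determine the asymptotics, including the leading constants. Call a sequence of graphs with $n\to\infty$ vertices \emph{extremal} if each has an eigenspace in which
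\begin{align*}
\norm{x}_\infty&\ge(1-o(1))\sqrt{2\log n}\,\norm{x}_2&&\text{for every real }x,\\
\norm{x}_\infty&\ge(1-o(1))\sqrt{\log n}\,\norm{x}_2&&\text{for every complex }x.
\end{align*}
Write $\rad(n)$ for the product of the primes dividing $n$.

\begin{theorem}\label{thm:lower}
Let $n\to\infty$ along any sequence with $\rad(n)=n^{o(1)}$. Then there is an extremal sequence of connected Cayley graphs on nilpotent groups of these orders.
\end{theorem}

The hypothesis holds for factorials, and for all powers $n=a^j$ with $j\to\infty$, where $a\ge2$ may vary arbitrarily. The next result shows that neither constant can be increased.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that every vertex-transitive graph with $n\ge3$ vertices has a $\sqrt{2\log n-\log\log n+C}$-bounded real orthonormal eigenbasis and a $\sqrt{\log n+C}$-bounded complex orthonormal eigenbasis.
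\end{theorem}

We deduce the real case from a theorem of Zakharov~\cite{Zak} on orthonormal bases inside large subsets of the sphere, and the complex case by adapting his proof. Together the two theorems give the following answer to Question~\ref{qn:main}.

\begin{corollary}
If $n\to\infty$ with $\rad(n)=n^{o(1)}$, then
\[
C_\RR(n)=(1+o(1))\sqrt{2\log n}\qquad\text{and}\qquad C_\CC(n)=(1+o(1))\sqrt{\log n}.
\]
Since this covers the powers of $2$, the same asymptotics hold for $\max_{m\le n}C_\RR(m)$ and $\max_{m\le n}C_\CC(m)$ with no condition on $n$.
\end{corollary}

Some arithmetic condition is needed, as $C_\CC(n)=1$ for prime $n$. For nilpotent groups, the condition in Theorem~\ref{thm:lower} is exactly the right one.

\begin{theorem}\label{thm:nilpotent}
Every Cayley graph on a nilpotent group of order $n$ has a $t$-bounded complex orthonormal eigenbasis and a $\sqrt2\,t$-bounded real one, where $t^2=\log(n/\rad(n))+O(1)$.
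\end{theorem}

In particular, along prime powers $n=p^j\to\infty$, one has $C_\RR(n)\sim\sqrt{2\log n}$ if and only if $j\to\infty$. We do not determine $C_\RR(n)$ for every $n$, and our lower bound gives no information on the second-order term.

\begin{question}
Is $C_\RR(n)=\sqrt{2\log n}-o(1)$ when $n$ runs through the powers of $2$?
\end{question}

\subsection{Extremal graphs of bounded degree}

The graphs in Theorem~\ref{thm:lower} are dense. It was conjectured in \cite[Conjecture~1.5]{SSZ} that Cayley graphs of bounded degree can also fail to have uniformly bounded eigenbases. We show that bounding the degree does not even change the leading constants.

\begin{theorem}\label{thm:expander}
There is an extremal sequence of Cayley graphs whose degrees are bounded and whose spectral gaps are bounded away from zero.
\end{theorem}

The degree is a large absolute constant. We do not know whether it can be $3$.

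\section{Preliminaries}

\subsection{Invariant subspaces}

A finite group $G$, and hence its group algebra, acts on $\RR^G$ by $(gx)(g')=x(g^{-1}g')$. The adjacency operator of the Cayley graph defined by $S=S^{-1}$ is $\sum_{s\in S}s$. Its eigenspaces are \emph{right-invariant}, that is, closed under right translation. For a nonzero subspace $E\subseteq\RR^G$, put
\[
\tau(E)=\min_{0\ne x\in E}\frac{\norm{x}_\infty}{\norm{x}_2}.
\]
If $x=x_1+ix_2$ with $x_1,x_2\in E$, then
\[
\norm{x}_\infty\ge\tau(E)\max\{\norm{x_1}_2,\norm{x_2}_2\}\ge\tau(E)\norm{x}_2/\sqrt2.
\]
So the real inequality in the definition of an extremal sequence implies the complex one.

The following standard fact is also the starting point of~\cite{BL}. Here $\KK$ is $\RR$ or $\CC$.

\begin{lemma}\label{lem:kernel}
Let $E\subseteq\KK^V$ have dimension $d\ge1$ and be invariant under a transitive group of permutations of $V$. Then there are unit vectors $k_v\in E$ such that $x(v)=\sqrt d\,\langle k_v,x\rangle$ for all $x\in E$ and $v\in V$. In particular $\norm{x}_\infty\le\sqrt d\,\norm{x}_2$.
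\end{lemma}

\begin{proof}
The squared norm of the functional $x\mapsto x(v)$ is $\sum_j|x_j(v)|^2$, where $x_1,\dots,x_d$ is an orthonormal basis of $E$. By transitivity it does not depend on $v$, and its average is $d$.
\end{proof}

\subsection{Matrix coefficients}\label{sec:coeff}

Both of our constructions have the following form. Let $N\ge2$ and let $\Omega$ be a power of $\ZZ/N\ZZ$. Let $A$ be an additive group of functions $\Omega\to\ZZ/N\ZZ$ containing the affine functions. Let $H$ be a transitive group of permutations of $\Omega$ that preserves $A$. Take $\KK=\RR$ if $N=2$ and $\KK=\CC$ otherwise, and write $\kappa=\dim_\RR\KK$ and $e(\theta)=e^{2\pi i\theta}$. The operators
\[
v\longmapsto e(P/N)\cdot(v\circ h),\qquad P\in A,\ h\in H,
\]
on $\KK^\Omega$ form a group $G\cong A\rtimes H$, whose elements we label by the pairs $(P,h)$.

Fix a nonzero $b\in\RR^\Omega$, with Euclidean norm $|b|=(\sum_\omega b(\omega)^2)^{1/2}$. For $v\in\KK^\Omega$ define $x_v\in\RR^G$ by
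\[
x_v(g)=\re\sum_{\omega\in\Omega}b(\omega)(gv)(\omega).
\]
Since $x_v(gg')=x_{g'v}(g)$, the space $E_b=\{x_v:v\in\KK^\Omega\}$ is right-invariant.

\begin{lemma}\label{lem:coeff}
We have $\norm{x_v}_2=\kappa^{-1/2}|b|\norm{v}_2$ and $\norm{x_v}_\infty\ge\kappa^{-1}\norm{b}_\infty\norm{v}_\infty$.
\end{lemma}

\begin{proof}
The characters $\chi_\omega(P)=e(P(\omega)/N)$ of $A$ are distinct. If $N\ge3$, then $\chi_\omega\ne\overline{\chi_{\omega'}}$ for all $\omega,\omega'$, as is seen at $P=1$. For fixed $h$, the Fourier coefficient of $x_v(\cdot,h)$ at $\chi_\omega$ is therefore $\kappa^{-1}b(\omega)v(h\omega)$. Parseval's identity, averaged over $h$, gives the first claim. For the second, bound one Fourier coefficient by $\norm{x_v}_\infty$ and use transitivity.
\end{proof}

\subsection{Gaussian vectors}

We use that the expected maximum of $B$ centered Gaussians of variance at most $1$ is at most $\sqrt{2\log B}$, and is $(1+o(1))\sqrt{2\log B}$ if they are independent and standard.

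\begin{lemma}\label{lem:moments}
Let $\Gamma$ be a Gaussian vector in $\RR^m$, let $\Phi\colon\RR^m\to\RR$ be Lipschitz, and let $a<\EE\Phi(\Gamma)$. There is a positive integer $R$ such that $\EE\Phi(Z)\ge a$ for every random vector $Z$ whose mixed moments of order at most $R$ are within $1/R$ of those of $\Gamma$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples $Z_R$ for all $R$. They converge in distribution to $\Gamma$ by the method of moments, and they are bounded in $L^2$. Hence $\EE\Phi(Z_R)\to\EE\Phi(\Gamma)$, a contradiction.
\end{proof}

We also use the central limit theorem in the following form. Suppose that a sum of independent centered vectors in a fixed dimension has bounded covariance, and that every summand is bounded by $o(1)$. Then each fixed moment is within $o(1)$ of that of the Gaussian with the same covariance. Indeed, all cumulants of order at least $3$ are $o(1)$.

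\section{Construction}

In this section we prove Theorem~\ref{thm:lower}. Section~\ref{sec:model} describes the idea and is not needed for the proof. In Section~\ref{sec:weighted} we build a right-invariant subspace with nearly optimal $\tau$, which can be regarded as an eigenspace of a weighted Cayley graph. In Section~\ref{sec:unweighted} we remove the weights.

\subsection{A model case}\label{sec:model}

Suppose that $x_v$ is $m^{-1/2}$ times a sum over $m$ blocks of coordinates. Suppose also that in each block the group lets us choose freely among $M$ independent standard Gaussians. The best choices give about
\[
m^{-1/2}\cdot m\sqrt{2\log M}=\sqrt{2\log(M^m)}.
\]
This is the desired value if $|G|=M^{(1+o(1))m}$. We must therefore reduce an arbitrary $v$ to this model at the cost of a factor only $|G|^{o(1)}$ in the order of the group.

We do so in three steps. A small spike in $b$ disposes of all $v$ with a large coordinate. For the other $v$, an element of $H$ gives all blocks nearly the same mass. A random phase from a small subgroup of $A$ then makes each block nearly Gaussian. No independence between different blocks is needed, since we only add up expectations.

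\subsection{Weighted construction}\label{sec:weighted}

\begin{proposition}\label{prop:weighted}
Fix $0<\eps<1/10$, and let $n\to\infty$ with $\rad(n)=n^{o(1)}$. For large $n$ there are a nilpotent group of order $n$ and a right-invariant space $E$ of real functions on it such that $0<\dim E\le n^{1/10}$ and
\[
\tau(E)\ge(1-O(\eps))\sqrt{2\log n},
\]
with an absolute implied constant.
\end{proposition}

\begin{proof}
\emph{Parameters.} For a large integer $B$, let $M=B\lceil\log B\rceil$. For $Z\in\CC^B$ put
\[
F_Z(\theta)=B^{-1/2}\re\sum_{r=1}^BZ_re(r\theta),\qquad
\Phi(Z)=\max_{\varphi\in\{0,1/B,\dots,(B-1)/B\}}\ \min_{0\le\eta\le1/M}F_Z(\varphi+\eta).
\]
Let $\Gamma$ be a standard complex Gaussian vector, with $\EE|\Gamma_r|^2=1$. The $B$ values $F_\Gamma(\varphi)$ are independent Gaussians of variance $1/2$, and each $F_\Gamma'(\theta)$ is a centered Gaussian of variance $O(B^2)$. As $B\to\infty$, therefore,
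\[
\EE\Phi(\Gamma)\ge\EE\max_\varphi F_\Gamma(\varphi)-\int_0^{1/M}\EE\max_\varphi|F_\Gamma'(\varphi+\eta)|\,d\eta\ge\bigl(1-o(1)-O(B/M)\bigr)\sqrt{\log B}.
\]
Fix $B\ge3$ so that $\EE\Phi(\Gamma)>(1-\eps)\sqrt{\log M}$. Let $R$ be given by Lemma~\ref{lem:moments} for $a=(1-\eps)\sqrt{\log M}$. Then fix $\ell$ so large that
\[
J:=\binom{\ell+2}{2}+(\ell+1)(R+1)+(R+2)+(2\ell+3)
\]
satisfies $20(\ell+2)\le J\le(1+\eps)\binom\ell2$. From now on $n\to\infty$ with these parameters fixed.

Let $N$ be the largest integer with $N^J\mid n$. Then $n/N^J\le\rad(n)^J$, so $N^J=n^{1-o(1)}$. Put
\[
k=\log N,\qquad L=\lceil k^6\rceil,\qquad \Lambda=\gcd\bigl(N,\operatorname{lcm}(1,\dots,L)\bigr),\qquad T=\Bigl\lfloor\frac{(1-\eps)k}{\log M}\Bigr\rfloor.
\]
If $n$ has $\nu$ distinct prime factors, then $\nu!\le\rad(n)=n^{o(1)}$, so $\nu=o(\log n/\log\log n)$. Hence $\Lambda\le L^\nu=N^{o(1)}$, and for large $n$,
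\begin{equation}\label{eq:size}
RL^R\Lambda^2M^T<N.
\end{equation}

\emph{The group.} Let $\Omega=(\ZZ/N\ZZ)\times(\ZZ/N\ZZ)^{\ell+1}$, with points $(w,z)$, where $z=(z_0,\dots,z_\ell)$. Let $H$ be the group of all maps
\[
h(w,z)=(w+\alpha,\ z+w\beta+\gamma),\qquad \alpha\in\ZZ/N\ZZ,\quad\beta,\gamma\in(\ZZ/N\ZZ)^{\ell+1}.
\]
Let $A$ consist of the polynomial functions
\[
Q(z)+\sum_{i=0}^\ell z_iQ_i(w)+Q_*(w),
\]
where $Q$ is a quadratic form, $\deg Q_i\le R$, and $\deg Q_*\le R+1$. Substitution shows that $H$ preserves $A$. Let $G$ be as in Section~\ref{sec:coeff}. Counting coefficients shows that $|G|$ divides $N^J$. By the Chinese remainder theorem, $G$ is the direct product of the corresponding groups for the prime power factors of $N$. These have prime power order, so $G$ is nilpotent.

\emph{The subspace.} Let $\mathbf e_0,\dots,\mathbf e_\ell$ be the standard basis of $\ZZ^{\ell+1}$. Define the \emph{blocks}
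\[
Y_{ijt}=\{\Lambda(\mathbf e_i+rM^t\mathbf e_j):1\le r\le B\},\qquad 1\le i<j\le\ell,\quad0\le t<T.
\]
There are $m=\binom\ell2T$ blocks. Since $B<M$ and \eqref{eq:size} holds, their union $Y$ consists of $mB=O(k)$ vectors that are distinct modulo $N$. With $[L]=\{1,\dots,L\}$, set
\[
b=(LmB)^{-1/2}\,1_{[L]\times Y}+\eps\,1_{\{(0,\mathbf e_0)\}}.
\]
Then $\dim E_b=2N^{\ell+2}\le n^{1/10}$. It suffices to bound $\tau(E_b)$, since we can afterwards pull $E_b$ back to the product of $G$ with a cyclic group of order $n/|G|$.

Let $v\in\CC^\Omega$ satisfy $\norm{v}_2^2=2$. By Lemma~\ref{lem:coeff}, $\norm{x_v}_2=|b|\le1+\eps$. If $\norm{v}_\infty>k$, the same lemma gives $\norm{x_v}_\infty\ge\eps k/2\ge\sqrt{2\log n}$. So assume that $\norm{v}_\infty\le k$. All estimates below are uniform in $v$.

\emph{Step 1: equalizing the masses.} Choose $h\in H$ uniformly at random, and put
\[
\mu_y=\frac1L\sum_{w\in[L]}|v(h(w,y))|^2,\qquad y\in Y\cup\{0\}.
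\]
Then $\EE\mu_0=2$. Fix $y\in Y$ and let $D_w=|v(h(w,y))|^2-|v(h(w,0))|^2$. For distinct $w,w'\in[L]$, the integer $\gcd(w-w',N)$ divides $\Lambda$. Hence $y\equiv(w-w')y'\pmod N$ for some $y'$. The substitution
\[
(\beta,\gamma)\longmapsto(\beta+y',\gamma-w'y')
\]
fixes $w'\beta+\gamma$ and adds $y$ to $w\beta+\gamma$. So it fixes $D_{w'}$ and turns $|v(h(w,0))|^2$ into $|v(h(w,y))|^2$. This proves $\EE D_wD_{w'}=0$, and therefore $\EE(\mu_y-\mu_0)^2\le k^4/L\le k^{-2}$. We may thus fix $h$ such that
\[
\mu_0-\sqrt k\sum_{y\in Y}(\mu_y-\mu_0)^2\ge2-o(1).
\]
For this $h$ we have $(\mu_y-\mu_0)^2\le\mu_0/\sqrt k$, so
\begin{equation}\label{eq:masses}
\mu_0\ge2-o(1)\qquad\text{and}\qquad\mu_y=(1+o(1))\mu_0\quad\text{uniformly in }y\in Y.
\end{equation}

\emph{Step 2: making the blocks Gaussian.} Let $P_0=\sum_iz_iQ_i(w)+Q_*(w)$, where the $Q_i$ and $Q_*$ have degree at most $R$ and independent uniform coefficients. Put
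\[
Z_y=(L\mu_0)^{-1/2}\sum_{w\in[L]}e(P_0(w,y)/N)\,v(h(w,y)),
\]
and let $Z^{ijt}=(Z_y)_{y\in Y_{ijt}}\in\CC^B$, indexed by $r$. A mixed moment of order $p\le R$ of the $Z_y$ and their conjugates is a linear combination of the numbers
\[
\EE\,e\Bigl(\frac1N\sum_{a=1}^p\sigma_aP_0(w_a,y_a)\Bigr),\qquad\sigma_a=\pm1.
\]
Such a number equals $1$ if
\[
\sum_{a=1}^p\sigma_aw_a^q\,(1,y_a)\equiv0\pmod N\qquad\text{for all }0\le q\le R,
\]
and equals $0$ otherwise. By \eqref{eq:size}, these congruences are equivalent to the same equations in $\ZZ^{\ell+2}$. By the Vandermonde determinant, they hold if and only if $\sum_{a:w_a=w}\sigma_a(1,y_a)=0$ for every $w$.

Consequently the moments of order at most $R$ do not change if $e(P_0(w,y)/N)$ is replaced by $e(\xi_w\cdot(1,y))$, where the $\xi_w$ are independent and uniform in $(\RR/\ZZ)^{\ell+2}$. After this replacement, $Z^{ijt}$ is a sum over $w$ of independent centered vectors of size $O(k/\sqrt L)=o(1)$, and
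\[
\EE Z_yZ_{y'}=0,\qquad\EE Z_y\overline{Z_{y'}}=1_{y=y'}\,\mu_y/\mu_0.
\]
By \eqref{eq:masses} and the central limit theorem, the moments of $Z^{ijt}$ of order at most $R$ tend to those of $\Gamma$, uniformly over the blocks. Lemma~\ref{lem:moments} gives $\EE\Phi(Z^{ijt})\ge(1-\eps)\sqrt{\log M}$. Fix $P_0$ such that
\begin{equation}\label{eq:sumblocks}
\sum_{i,j,t}\Phi(Z^{ijt})\ge(1-\eps)m\sqrt{\log M}.
\end{equation}

\emph{Step 3: optimizing all blocks at once.} Let $\varphi_{ijt}$ attain the maximum in $\Phi(Z^{ijt})$. As $B\mid M$, the number $M\varphi_{ijt}$ is a base $M$ digit. The reals in $[0,1)$ whose first $T$ digits are $M\varphi_{ij0},\dots,M\varphi_{ij,T-1}$ form an interval of length $M^{-T}>\Lambda^2/N$. It contains a number $\theta_{ij}=c_{ij}\Lambda^2/N$ with $c_{ij}\in\ZZ$, and then
\[
M^t\theta_{ij}\in\varphi_{ijt}+[0,1/M]\pmod1\qquad\text{for all }0\le t<T.
\]
Let $Q(z)=\sum_{1\le i<j\le\ell}c_{ij}z_iz_j$. At the $r$th point $y$ of $Y_{ijt}$ we have $e(Q(y)/N)=e(rM^t\theta_{ij})$.

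Now take $P=P_0+Q+cz_0$. The last term vanishes on $[L]\times Y$. The contribution of the point $(0,\mathbf e_0)$ to $x_v(P,h)$ has average zero over $c\in\ZZ/N\ZZ$, so we can choose $c$ to make it nonnegative. Then, by \eqref{eq:sumblocks},
\[
x_v(P,h)\ge\sqrt{\frac{\mu_0}{m}}\sum_{i,j,t}F_{Z^{ijt}}(M^t\theta_{ij})\ge(1-\eps)\sqrt{\mu_0\,m\log M}.
\]
Finally, $\mu_0\ge2-o(1)$ and $m\log M\ge(1-2\eps)\binom\ell2\log N\ge(1-O(\eps))\log n$.
\end{proof}

\subsection{Unweighted construction}\label{sec:unweighted}

We pass to a graph by the random sampling method of \cite[Section~3.3]{SSZ}, in a form that does not require a real irreducible representation.

\begin{lemma}\label{lem:sampling}
Let $G$ have order $n\to\infty$, and let $E\subseteq\RR^G$ be right-invariant, with $0<d=\dim E\le n^{1/10}$ and $\tau(E)>1$. Then some connected Cayley graph on $G$ has an eigenspace $E'$ with $\tau(E')\ge\tau(E)-o(1)$.
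\end{lemma}

\begin{proof}
The orthogonal projection $\Pi$ onto $E$ commutes with right translations. So its matrix has entries $\pi(gh^{-1})$, where $\pi(g^{-1})=\pi(g)$ and $|\pi(g)|\le\pi(1_G)=d/n$. The function $\Pi1\in E$ is constant, and hence zero because $\tau(E)>1$.

Put each set $\{g,g^{-1}\}$ into $S$ independently with probability $\frac12(1-\frac nd\pi(g))$. This probability vanishes at the identity. The expected adjacency matrix $\overline X$ has eigenvalue $n/2$ on the constants, eigenvalue $-n/(2d)$ on $E$, and eigenvalue $0$ on the rest. The actual adjacency matrix $X$ differs from $\overline X$ by a sum of at most $n$ independent centered symmetric matrices of norm at most $2$. For such a sum, the matrix Hoeffding inequality \cite[Theorem~1.3]{Tro} gives
\[
\PP(\norm{X-\overline X}_{\rm op}\ge t)\le2ne^{-t^2/(32n)}.
\]
Fix an outcome with $\norm{X-\overline X}_{\rm op}=O(\sqrt{n\log n})$.

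By Weyl's inequality the largest eigenvalue of $X$ is simple, so the graph is connected. Likewise its least eigenvalue $\lambda$ is at most $-n/(3d)$, and the corresponding eigenspace $E'$ has dimension at most $d$. Let $x\in E'$ with $\norm{x}_2=1$. Then $\norm{(\overline X-\lambda)x}_2=O(\sqrt{n\log n})$, while all eigenvalues of $\overline X-\lambda$ on $E^\perp$ are at least $n/(3d)$. Hence
\[
\delta:=\norm{x-\Pi x}_2=O\bigl(d\sqrt{\log n/n}\bigr).
\]
Lemma~\ref{lem:kernel}, applied to $E+E'$ and to $E$, gives $\norm{x-\Pi x}_\infty\le\sqrt{2d}\,\delta$ and $\tau(E)\le\sqrt d$. Therefore
\[
\norm{x}_\infty\ge\tau(E)(1-\delta)-\sqrt{2d}\,\delta\ge\tau(E)-3\sqrt d\,\delta=\tau(E)-o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Combine Proposition~\ref{prop:weighted} with Lemma~\ref{lem:sampling}, and let $\eps\to0$ sufficiently slowly.
\end{proof}

\section{Upper bound}

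\subsection{Vertex-transitive graphs}

A union bound over a random basis of a $d$-dimensional eigenspace gives $\log(dn)$ in place of $\log n$, which can lose a constant factor. The next lemma removes the factor $d$.

\begin{lemma}\label{lem:zakharov}
There is an absolute constant $c>0$ with the following property. If $U$ is an open subset of the unit sphere of $\KK^d$ that is invariant under unit scalars and has normalized measure at most $c$, then some orthonormal basis of $\KK^d$ is disjoint from $U$.
\end{lemma}

\begin{proof}
For $\KK=\RR$ this is contained in \cite[Theorem~1.1]{Zak}. For $\KK=\CC$ we follow the proof given there.

Let $d\ge2$, and let $\alpha$ be the measure of $U$. Let $\mathcal Tf(u)$ be the average of $f$ over the unit sphere of $u^\perp$. The $L^2$ functions invariant under unit scalars form the orthogonal sum of the spaces $\mathcal H_j$ of harmonic polynomials of bidegree $(j,j)$. The zonal function of $\mathcal H_j$ is a multiple of the Jacobi polynomial $P_j^{(d-2,0)}(2|\langle u,u'\rangle|^2-1)$; see~\cite{Fol}. So $\mathcal T$ acts on $\mathcal H_j$ by the scalar
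\[
\frac{P_j^{(d-2,0)}(-1)}{P_j^{(d-2,0)}(1)}=(-1)^j\binom{j+d-2}{j}^{-1},
\]
which has modulus at most $4/d^2$ for $j\ge2$. Thus $\mathcal T1_U=\alpha+q+r$, where $q$ is a Hermitian form of mean zero and $\norm{r}_2\le4\sqrt\alpha/d^2$.

The set $\{q\le0\}$ has measure at least $c_0=1/324$. To see this, assume $q\ne0$ and use homogeneity to pass to Gaussian measure. There hypercontractivity gives $\norm{q}_4\le3\norm{q}_2$. H\"older's inequality then gives $\norm{q}_1\ge\norm{q}_2/9$, while $\norm{q}_1/2=\EE|q|1_{q\le0}\le\norm{q}_2\,\PP(q\le0)^{1/2}$.

Suppose that $\alpha\le c_0/3$. By Chebyshev's inequality there is $u\notin U$ with $q(u)\le0$ and $|r(u)|\le2C\sqrt\alpha/d^2$, for an absolute constant $C$. The measure $\alpha'=\mathcal T1_U(u)$ of $U$ in the sphere of $u^\perp$ then satisfies
\[
\sqrt{\alpha'}\le\sqrt\alpha+C/d^2.
\]
Take $u$ as a basis vector and continue in $u^\perp$.

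Choose an integer $d_0$ with $(2C/d_0)^2<\min\{c_0/3,1/d_0\}$, and let $c\le(C/d_0)^2$. Since $\sum_{d>d_0}d^{-2}\le1/d_0$, the measure stays at most $(2C/d_0)^2$ until the dimension is at most $d_0$. At that point a uniformly random orthonormal basis avoids $U$ with positive probability.
\end{proof}

\begin{lemma}\label{lem:basis}
Given unit vectors $k_1,\dots,k_n\in\KK^d$, there is an orthonormal basis $u_1,\dots,u_d$ with $d|\langle k_i,u_j\rangle|^2\le t^2$ for all $i,j$, where
\[
t^2=2\log n-\log\log(3n)+C\quad(\KK=\RR),\qquad t^2=\log n+C\quad(\KK=\CC),
\]
and $C$ is an absolute constant.
\end{lemma}

\begin{proof}
We take $C$ large, so that $t^2\ge\max\{3,\log(3n)\}$. We may assume $d>t^2$. Let $u$ be a uniformly random unit vector. If $\KK=\CC$, then
\[
\PP(d|\langle k_i,u\rangle|^2>t^2)=(1-t^2/d)^{d-1}\le e^{1-t^2}=e^{1-C}/n.
\]
If $\KK=\RR$, the density of $\sqrt d\langle k_i,u\rangle$ at $s\in(-\sqrt d,\sqrt d)$ is $O((1-s^2/d)^{(d-3)/2})=O(e^{-s^2/2})$. So the same probability is $O(e^{-t^2/2}/t)=O(e^{-C/2}/n)$. In both cases, Lemma~\ref{lem:zakharov} applies to the union of these $n$ events.
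\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Each real or complex eigenspace is invariant under the automorphism group. Apply Lemma~\ref{lem:basis} to the vectors $k_v$ that Lemma~\ref{lem:kernel} provides in it.
\end{proof}

\subsection{Nilpotent groups}

\begin{proof}[Proof of Theorem~\ref{thm:nilpotent}]
The group is the product of its Sylow subgroups, so its center $Z$ has order at least $\rad(n)$. Each complex eigenspace $E$ is the orthogonal sum of the right-invariant spaces
\[
E_\chi=\{x\in E:x(gz)=\chi(z)x(g)\text{ for all }g\in G,\ z\in Z\},\qquad\chi\in\widehat Z.
\]
For $x\in E_\chi$, the modulus $|x|$ is constant on cosets of $Z$. So we need to apply Lemma~\ref{lem:basis} to only $n/|Z|$ vectors, which proves the complex bound.

If $\chi$ is real, the same argument applies to the real functions in $E_\chi$. Otherwise $\overline{E_\chi}=E_{\overline\chi}$ is orthogonal to $E_\chi$. As $x$ runs over our basis of $E_\chi$, the functions $\sqrt2\re x$ and $\sqrt2\operatorname{Im}x$ then form a real orthonormal basis of $E_\chi\oplus E_{\overline\chi}$.
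\end{proof}

\section{Extremal expanders of bounded degree}

In this section we prove Theorem~\ref{thm:expander}. We construct a second space $E_b$ with nearly optimal $\tau$. It has so much symmetry that it is the kernel of one element of $\ZZ[G]$ with bounded support and bounded coefficients. That element is then converted into a graph.

\subsection{Cubic polynomials}

Our random phases will come from cubic polynomials over $\FF_2$. For constant $u$, the Gaussian limit implied by the next lemma appears in work of Dalzell, Harrow, Koh, and La Placa~\cite{DHKL}. We need arbitrary weights.

\begin{lemma}\label{lem:cubic}
Let $u\colon\FF_2^\ell\to\RR$ satisfy $\sum_\omega u(\omega)^2\le1$. Let $P$ be a uniformly random polynomial function of degree at most $3$, and let $\sigma_\omega$ be independent uniform signs. For every positive integer $p$,
\[
\EE\Bigl(\sum_\omega u(\omega)(-1)^{P(\omega)}\Bigr)^p=\EE\Bigl(\sum_\omega u(\omega)\sigma_\omega\Bigr)^p+O_p(\norm{u}_\infty).
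\]
\end{lemma}

\begin{proof}
Call a nonempty set $S\subseteq\FF_2^\ell$ \emph{null} if every polynomial of degree at most $3$ sums to zero over $S$. Expand both powers. A $p$-tuple contributes equally to both sides unless the set $S$ of points occurring an odd number of times is null. After one copy of each point of $S$ is removed, the entries can be paired. So the tuples with a given $S$ contribute $O_p(\prod_S|u|)$ in total. It remains to bound the sum of $\prod_S|u|$ over null sets of size at most $p$.

Let $S$ be null, and let $\mathcal C\subseteq\FF_2^S$ be the space of restrictions of affine functions. The pointwise product of any two elements of $\mathcal C$ lies in $\mathcal C^\perp$. In particular $\mathcal C\subseteq\mathcal C^\perp$. Let $\rk$ be the rank function of affine independence. For $F\subseteq S$, the elements of $\mathcal C$ that vanish on $F$ form a self-orthogonal subspace of $\FF_2^{S\setminus F}$ of dimension $\rk S-\rk F$. Hence
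\[
|S\setminus F|\ge2(\rk S-\rk F)\qquad\text{for all }F\subseteq S.
\]
By Edmonds' base packing theorem~\cite{Edm}, a matroid satisfying these inequalities has two disjoint bases $I_1,I_2$.

Moreover $S\ne I_1\cup I_2$. Otherwise $\dim\mathcal C=|S|/2$, so $\mathcal C=\mathcal C^\perp$ is closed under products. As it contains $1$ and separates points, it would be all of $\FF_2^S$, which is absurd.

It follows that $\prod_S|u|\le\norm{u}_\infty\prod_Iu^2$ for some $I\in\{I_1,I_2\}$. Each $I$ arises from $O_p(1)$ sets $S$, because $S$ lies in its affine span. Finally, $\sum_I\prod_Iu^2\le\prod_\omega(1+u(\omega)^2)<3$.
\end{proof}

Within each block we shall optimize over trilinear forms. For a real vector $Z$ indexed by $(\FF_2^s)^3$, let
\[
\Psi(Z)=2^{-3s/2}\max_T\sum_{t\in(\FF_2^s)^3}(-1)^{T(t)}Z_t,
\]
where $T$ runs over the $2^{s^3}$ trilinear forms.

\begin{lemma}\label{lem:trilinear}
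For a standard real Gaussian vector $\Gamma$, we have $\EE\Psi(\Gamma)\ge(1-o(1))\sqrt{2s^3\log2}$ as $s\to\infty$.
\end{lemma}

\begin{proof}
The variable $\Psi(\Gamma)$ is a maximum of standard Gaussians indexed by $T$. Those indexed by $T$ and $T'$ have covariance $\operatorname{bias}(T+T')$, where
\[
\operatorname{bias}(T)=\EE_t(-1)^{T(t)}=\EE_{a\in\FF_2^s}2^{-\operatorname{rank}T(a,\cdot,\cdot)}.
\]
Let $\rho=\lfloor\sqrt s\rfloor$. If $\operatorname{bias}(T)>2^{1-\rho}$, then more than $2^{s-\rho}$ vectors $a$ give rank at most $\rho$. So $T$ can be specified by a basis of $\FF_2^s$, by $s-\rho$ matrices of rank at most $\rho$, and by $\rho$ arbitrary matrices. There are at most $2^{(3\rho+1)s^2}=2^{o(s^3)}$ such forms.

A greedy choice therefore gives $2^{(1-o(1))s^3}$ of our Gaussians with pairwise covariances at most $2^{1-\rho}$. By the Sudakov--Fernique inequality, their expected maximum is at least $\sqrt{1-2^{1-\rho}}$ times that of equally many independent standard Gaussians.
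\end{proof}

\subsection{The subspace}

Given $s$ and $m$, let $r=\lceil\sqrt m\rceil$ and $\ell=r+m(s+1)$. Name the coordinates of $\Omega=\FF_2^\ell$ as
\[
w_1,\dots,w_r,\qquad z_1,\dots,z_m,\qquad t_{ij}\quad(i\in[m],\ j\in[s]).
\]
Write $t_i=(t_{i1},\dots,t_{is})$ and $y=(z,t)$. Let $A$ be the space of polynomial functions of degree at most $3$, let $H$ be the full affine group of $\Omega$, and let $G$ be as in Section~\ref{sec:coeff}, with $N=2$. For fixed $s$ and $m\to\infty$,
\begin{equation}\label{eq:order}
\log|G|=(1+o(1))(s+1)^3\binom m3\log2.
\end{equation}
For each $3$-element set $I\subseteq[m]$, define the block
\[
Y_I=\{(z,t):z=1_I\text{ and }t_i=0\text{ for all }i\notin I\}\cong(\FF_2^s)^3.
\]
Let $Y$ be the union of the blocks. With $|w|$ denoting Hamming weight, put
\[
b(w,y)=|Y|^{-1/2}\,5^{-r/2}\,2^{|w|}\,1_Y(y).
\]
Then $|b|=1$. The factor $2^{|w|}$ plays the role of the spike in Section~\ref{sec:weighted}.

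\begin{proposition}\label{prop:cubic}
For every $\eps>0$ there is $s$ such that $\tau(E_b)\ge(1-\eps)\sqrt{2\log|G|}$ for all large $m$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:trilinear}, we can fix $s$ with
\[
\EE\Psi(\Gamma)>a:=(1-\eps/2)\sqrt{2(s+1)^3\log2}.
\]
Let $\norm{v}_2=1$, so that $\norm{x_v}_2=1$. Since $\norm{b}_\infty^2=|Y|^{-1}(4/5)^r$, Lemma~\ref{lem:coeff} allows us to assume
\[
\norm{v}_\infty^2\le2|Y|(5/4)^r\log|G|=m^{O(1)}(5/4)^r.
\]
For uniformly random $h\in H$, put $u(w,y)=5^{-r/2}2^{|w|}v(h(w,y))$. For each $y\in Y$,
\[
\EE\sum_wu(w,y)^2=1,\qquad\EE\sum_wu(w,y)^4\le(17/25)^r\norm{v}_\infty^2\le m^{O(1)}(17/20)^r.
\]
As $H$ is $2$-transitive, the variables $u(w,y)^2$ for distinct $w$ have nonpositive covariance. So the last quantity also bounds the variance of $\sum_wu(w,y)^2$. It remains $o(1)$ after summing over $y\in Y$. We may therefore fix $h$ such that, uniformly in $y\in Y$,
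\[
\sum_wu(w,y)^2=1+o(1)\qquad\text{and}\qquad\max_w|u(w,y)|=o(1).
\]

Let $P\in A$ be uniformly random. Put $Z_y=\sum_wu(w,y)(-1)^{P(w,y)}$ and $Z^I=(Z_y)_{y\in Y_I}$. Apply Lemma~\ref{lem:cubic} and the central limit theorem to fixed linear combinations of the coordinates of $Z^I$. By polarization, every mixed moment of $Z^I$ tends to that of $\Gamma$, uniformly in $I$ and $v$. By Lemma~\ref{lem:moments}, for large $m$ we can fix $P$ with $\sum_I\Psi(Z^I)\ge a\binom m3$.

Let $T_I$ attain the maximum in $\Psi(Z^I)$, and view it as a cubic polynomial in $(t_i)_{i\in I}$. It vanishes on all blocks other than $Y_I$. Hence
\[
x_v\Bigl(P+\sum_IT_I,\ h\Bigr)=\binom m3^{-1/2}\sum_I\Psi(Z^I)\ge a\binom m3^{1/2},
\]
and \eqref{eq:order} finishes the proof.
\end{proof}

\subsection{Boundedly many equations}

For the rest of the paper, all implied constants are absolute. In particular they do not depend on $s$ or $m$. We use conjugation to reduce many relations to a few, a device familiar from bounded presentations of finite groups (see, e.g.,~\cite{GKKL}).

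\begin{proposition}\label{prop:equations}
There is $\Delta=\sum_g\Delta(g)g\in\ZZ[G]$ with $\Delta(g^{-1})=\Delta(g)$ and $\sum_g|\Delta(g)|=O(1)$ whose kernel on $\RR^G$ is exactly $E_b$.
\end{proposition}

\begin{proof}
Identify $h\in H$ with the operator $\delta_\omega\mapsto\delta_{h\omega}$ on $\RR^\Omega$. Let $\phi_\omega\in H$ be translation by $\omega$. For distinct coordinates $\xi,\eta$, let $\phi_\xi\in H$ flip the coordinate $\xi$, and let $h_{\xi,\eta}\in H$ add the coordinate $\eta$ to the coordinate $\xi$. For $P\in A$, let $a_P\in G$ be multiplication by $(-1)^P$, and put $[P]=(1-a_P)/2\in\mathbb Q[G]$. On $\RR^\Omega$, the element $[P]$ is multiplication by the indicator of $\{P=1\}$.

Let $\Sigma=S_r\times(S_s\wr S_m)\le H$ be the group that permutes the $w_i$, permutes the pairs $(z_i,t_i)$, and permutes the coordinates within each $t_i$. Consider the following elements of $\mathbb Q[G]$, where $\xi,\eta,\zeta$ are arbitrary distinct coordinates.
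\begin{enumerate}
\item $\sigma-1$ for $\sigma\in\Sigma$.
\item $[1]-1$, \ $[\xi\eta]-[\xi][\eta]$, \ and \ $[\xi\eta\zeta]-[\xi][\eta][\zeta]$.
\item $h_{\xi,\eta}-(1-[\eta])-\phi_\xi[\eta]$.
\item $[z_i][z_j][z_k][z_l]$ for distinct indices, \ $[\sum_{i<j<k}z_iz_jz_k]-1$, \ and \ $(1-[z_i])[t_{ij}]$.
\item $h_{t_{ij},z_i}-1$ \ and \ $[w_i](1-2\phi_{w_i})$.
\end{enumerate}
All of them annihilate $b$. For fixed $v$, the map $\RR^\Omega\to\RR^G$ sending $b'$ to $g\mapsto\sum_\omega b'(\omega)(gv)(\omega)$ is $G$-equivariant. So they all annihilate $E_b$.

Conversely, suppose that they annihilate $f\in\RR^G$. Decompose $f$ under the abelian group $A$. Its components are indexed by linear functionals $\psi\colon A\to\FF_2$, and $[P]$ acts on the $\psi$-component by the number $\psi(P)\in\{0,1\}$. By (2), a nonzero component has $\psi(1)=1$, $\psi(\xi\eta)=\psi(\xi)\psi(\eta)$, and $\psi(\xi\eta\zeta)=\psi(\xi)\psi(\eta)\psi(\zeta)$. That is, $\psi$ is evaluation at a point of $\Omega$.

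Let $V_\omega\subseteq\RR^G$ be the space on which every $a_P$ acts by $(-1)^{P(\omega)}$. We have $hV_\omega=V_{h\omega}$ for $h\in H$, so there is a unique expression
\[
f=\sum_{\omega\in\Omega}\phi_\omega u_\omega,\qquad u_\omega\in V_0.
\]
For $h=h_{\xi,\eta}$, relation (3) says that $\sum_\omega h\phi_\omega u_\omega=\sum_\omega\phi_{h\omega}u_\omega$. Since $h\phi_\omega=\phi_{h\omega}h$, comparing components gives $hu_\omega=u_\omega$. The $h_{\xi,\eta}$ generate $\mathrm{GL}_\ell(\FF_2)$. So every $u_\omega$ lies in the space $U$ of $\mathrm{GL}_\ell(\FF_2)$-invariant vectors of $V_0$.

The injective map $\RR^\Omega\otimes U\to\RR^G$ given by $\delta_\omega\otimes u\mapsto\phi_\omega u$ is $G$-equivariant, where $G$ acts on the first factor only. We may therefore read (1), (4), and (5) as equations for the $U$-valued function $\omega\mapsto u_\omega$.

By (4), on the support of this function we have $|z|\le3$, then $|z|=3$, and $t_i=0$ whenever $z_i=0$. So the support lies in $\FF_2^r\times Y$. The group $S_m$ and the maps $h_{t_{ij},z_i}$ fix $w$ and together act transitively on $Y$. Hence $u_{(w,y)}$ does not depend on $y\in Y$. The last relation in (5) says that it doubles when some $w_i$ changes from $0$ to $1$. Thus $u_\omega=b(\omega)u$ for some $u\in U$.

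It follows that $f=\iota(b)$ for an equivariant map $\iota\colon\RR^\Omega\to\RR^G$. With $v(\omega)=\iota(\delta_\omega)(1_G)$, we get
\[
f(g)=\iota(g^{-1}b)(1_G)=\sum_\omega(g^{-1}b)(\omega)v(\omega)=x_v(g).
\]
So $E_b$ is the common kernel of (1)--(5).

The group $\Sigma$ has a generating set of size at most $6$, so six elements of (1) suffice. If $f$ is $\Sigma$-invariant and $Df=0$, then $\sigma D\sigma^{-1}f=0$ for all $\sigma\in\Sigma$. There are $O(1)$ orbits of $\Sigma$ on tuples of at most four coordinates, so the elements in (2)--(5) form $O(1)$ orbits under conjugation. We keep one element from each orbit. This leaves $O(1)$ elements $D$ with common kernel $E_b$. Each $16D$ has integer coefficients whose absolute values sum to $O(1)$. Take $\Delta=\sum_D(16D)^*(16D)$, where $*$ is the linear extension of $g\mapsto g^{-1}$.
\end{proof}

\subsection{The graph}

Call a subset $S$ of a finite group \emph{expanding} if $|S|=O(1)$ and
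\[
\max_g\norm{gf-f}=O\Bigl(\max_{g\in S}\norm{gf-f}\Bigr)
\]
for every vector $f$ in every orthogonal representation. For symmetric sets of bounded size, this is equivalent to a uniform spectral gap of the Cayley graphs. The groups $\mathrm{GL}_\ell(\FF_2)=\mathrm{PSL}_\ell(\FF_2)$, $\ell\ge3$, have expanding subsets with constants independent of $\ell$~\cite{KLN}. We lift these to $G$ by the semidirect product principle of Alon, Lubotzky, and Wigderson~\cite{ALW}.

\begin{lemma}\label{lem:expanding}
For large $\ell$, the group $G$ has an expanding subset.
\end{lemma}

\begin{proof}
Consider a group $K\rtimes H_1$, where $K$ is an elementary abelian $2$-group and $S$ is expanding in $H_1$. Suppose that $a\in K$ is such that every nontrivial character of $K$ equals $-1$ on at least $1/16$ of the $H_1$-orbit of $a$. If $S\cup\{a\}$ moves $f$ by at most $\delta$, then every $h\in H_1$ and every $hah^{-1}$ moves it by $O(\delta)$. Decomposing $f$ under $K$ gives
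\[
\EE_{h\in H_1}\norm{hah^{-1}f-f}^2\ge\tfrac14\norm{f-f^K}^2,
\]
where $f^K$ is the $K$-invariant part. So $S\cup\{a\}$ is expanding in $K\rtimes H_1$.

Apply this first to $H=\FF_2^\ell\rtimes\mathrm{GL}_\ell(\FF_2)$, with $a$ a nonzero translation. Then apply it to $G=A\rtimes H$, with $a$ a product of three distinct coordinates. To check the hypothesis here, let $\psi$ be a nonzero linear functional on $A$. Then $\psi(L_1L_2L_3)$ is a nonzero trilinear form in the affine functions $L_1,L_2,L_3$, so it equals $1$ with probability at least $1/8$. The linear parts of the $L_i$ are independent with probability $1-O(2^{-\ell})$, and conditionally on this event the product is uniform on the orbit of $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expander}]
Let $\Delta$ be as in Proposition~\ref{prop:equations}. By Lemma~\ref{lem:expanding}, there is a symmetric expanding set $S_0\subseteq G$ that contains $1_G$ and the support of $\Delta$. Put $a=2+\sum_g|\Delta(g)|$ and $c=a|S_0|+1$. For $g\in S_0$ and $\sigma=\pm1$, define
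\[
W(g,\sigma)=a+\sigma\Delta(g)+(2+\sigma)c\,1_{g=1_G}.
\]
These are bounded integers, each at least $2$. Let $q=O(1)$ be a prime exceeding all of them.

Order the $q+1$ lines through the origin in $\FF_q^2$. Let $K_j$ be the union of the first $j$ lines with the origin removed, so that $|K_j|=j(q-1)$. A nontrivial character of $\FF_q^2$ is trivial on exactly one line. Its sum over $K_j$ is therefore $-j$ or $q-j$.

On $\widetilde G=G\times\{\pm1\}\times\FF_q^2$, take the Cayley graph defined by
\[
S=\{(g,\sigma,y):g\in S_0,\ \sigma=\pm1,\ y\in K_{W(g,\sigma)}\}.
\]
This set is symmetric, omits the identity, and has bounded size. It contains $S_0\times\{\pm1\}\times K_2$, and $K_2+K_2=\FF_q^2$. Hence $S^2\supseteq S_0\times\{\pm1\}\times\FF_q^2$, and $S$ is expanding.

We claim that the real eigenspace for $\lambda=2c(q-1)$ is
\[
\widetilde E=\{(g,\sigma,y)\mapsto\sigma x(g):x\in E_b\}.
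\]
Decompose functions according to the characters $(\chi,\psi)$ of $\{\pm1\}\times\FF_q^2$. On each piece the adjacency operator acts as an element of $\RR[G]$.
\begin{itemize}
\item If $\psi$ is nontrivial, this element has operator norm at most $2|S_0|q<\lambda$.
\item If $\psi$ and $\chi$ are both trivial, it is $(q-1)(4c+2a\sum_{g\in S_0}g)$. Its eigenvalues are at least $(q-1)(4c-2a|S_0|)>\lambda$.
\item If $\psi$ is trivial and $\chi(\sigma)=\sigma$, it is $\lambda+2(q-1)\Delta$.
\end{itemize}
The claim follows from Proposition~\ref{prop:equations}.

Now $\tau(\widetilde E)=\tau(E_b)$ and $|\widetilde G|=O(|G|)$. Apply Proposition~\ref{prop:cubic} with $\eps\to0$, taking $m$ sufficiently large each time. The resulting graphs form an extremal sequence, and the bounds on their degrees and spectral gaps are absolute.
\end{proof}

\end{document}
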